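\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{rslt}
 {\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]\begin{result}}
 {\end{result}\end{mdframed}}

\newcommand{\CUT}{\mathsf{CUT}}
\newcommand{\ADD}{\mathsf{ADD}}
\newcommand{\EDGE}{\mathsf{EDGE^?}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Split}{\operatorname{Split}}
\newcommand{\Ot}{\widetilde{O}}

\title{Learning Arbitrary Hypergraphs and their\\ Connectivity Certificates using CUT Oracles}
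\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CUT oracle cannot tell apart two hypergraphs with the same cut function. Chakrabarty and Liao showed how to learn hypergraphs in spite of this when they are linear, or when all hyperedges have even size. In the even case their cost is exponential in the rank. We show that no restriction on rank, parity or intersections is needed.

Our first algorithm is deterministic, runs in polynomial time, and learns the entire cut function of any weighted hypergraph with $n$ vertices and $m$ hyperedges from $\Ot(nm^2)$ queries. It describes all hypergraphs with that cut function. It recovers even hypergraphs exactly, as well as every hyperedge of size above $O(\log m)$ in any hypergraph. The main structural fact is that only polynomially many sets can occur as hyperedges in a cut-equivalence class. We deduce this from a lemma of Lov\'asz on two-colorings.

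Building on this, we deterministically construct a cut-equivalent $k$-connectivity certificate of an arbitrary hypergraph with $\Ot(k^4n)$ queries, however many hyperedges it has. For constant $k$ the bound is $O(n\log n)$, compared with the previous $\Ot(n^{1.5})$ for linear hypergraphs. Finally, we prove that learning can require $\Omega(m^{1.08})$ queries, and we confirm the suspected exponential lower bound for simulating additive queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the $\CUT$-query model of Rubinstein, Schramm and Weinberg~\cite{RSW18}, an algorithm knows the vertex set $V$ of a graph and may ask for the weight of any cut. Almost every algorithm in this model starts from the fact that edges can be found by binary search. For hypergraphs this starting point is lost. Two different hypergraphs can be \emph{cut-equivalent}, meaning that they agree on all $2^n$ cuts, and then no sequence of queries separates them~\cite{CKN21}.

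Chakrabarty and Liao~\cite{CL26} call this the identifiability barrier, and they find two classes in which it can be overcome. A hypergraph with $m$ hyperedges, all of even size at most $r$, can be learned with $O(2^rm\log n)$ queries. A linear hypergraph can be learned up to equivalence with $O(n^2\log n)$ queries. For these two classes they also build certificates that preserve all cuts up to value $k$. Their methods leave out hypergraphs of rank five in general, and for even hypergraphs their cost is exponential in the rank.

The barrier limits what an algorithm can output, but it does not say that anything is expensive. One may still ask for \emph{some} hypergraph with the right cuts. This is the most that the oracle could reveal, and it answers every question about cuts. We show that it can always be found efficiently.

\paragraph{Learnability.}
Our first result covers all hypergraphs with non-negative weights.

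\begin{rslt}\label{rslt:learn}
There is a deterministic polynomial-time algorithm that, for any weighted hypergraph $H$ with $n$ vertices and $m$ hyperedges, makes $O(nm^2\log^3m)$ $\CUT$-queries and returns a linear description of all hypergraphs that are cut-equivalent to $H$. It recovers exactly every hyperedge of size above $O(\log m)$, and it recovers all of $H$ if $H$ is even.
\end{rslt}

\noindent
The algorithm is told neither $m$ nor the rank. The threshold $O(\log m)$ is tight up to a constant, since~\cite[Appendix A]{CL26} gives two equivalent $r$-uniform hypergraphs with $2^{r-1}$ hyperedges for every odd $r\ge3$.

A natural plan is to contract all vertices into one, split them off one at a time, and follow how the hyperedges split. The difficulty is that the representative chosen at one step may not extend to the next. We therefore carry along every set that is a hyperedge of \emph{any} equivalent hypergraph, and prove that there are only polynomially many. The reason is that the cut function determines, for each set $U$ of even size, whether the hyperedges containing $U$ can be two-colored after $U$ is removed from them. By a lemma of Lov\'asz, a set for which they cannot is specified by two hyperedges and one vertex.

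The quadratic dependence can be made local. Let $p=\sum_e|e|$ be the \emph{size} of $H$. Let its \emph{codegree} $D$ be the largest number of hyperedges containing a given pair of vertices, so that linear hypergraphs are the case $D=1$.

\begin{rslt}\label{rslt:codeg}
The output of Result~\ref{rslt:learn} can also be obtained with $\Ot(n+pD^2)$ $\CUT$-queries.
\end{rslt}

\paragraph{Connectivity Certificates.}
A hypergraph may have exponentially many hyperedges, yet its small cuts always have a short description~\cite{NI92,CX18}. Call a weighted hypergraph $H'$ on $V$ a \emph{cut-equivalent $k$-certificate} of $H$ if
\[
\min(k,\CUT_{H'}(S))=\min(k,\CUT_H(S))\qquad\text{for all }S\subseteq V.
\]
As in the linear case of~\cite{CL26}, one cannot ask for $H'$ to be a subhypergraph of $H$.

\begin{rslt}\label{rslt:cert}
For any hypergraph whose weights are at least $1$, a cut-equivalent $k$-certificate of size $k^{O(1)}n$ can be found deterministically with $\Ot(k^4n)$ $\CUT$-queries. For constant $k$ the number of queries is $O(n\log n)$.
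\end{rslt}

\noindent
The bounds in~\cite{CL26} are $O(k2^rn\log n)$ for even hypergraphs of rank $r$ and $O(kn^{1.5}\log n)$ for linear hypergraphs. They have a better dependence on $k$, while ours is near-linear in $n$ for every hypergraph. By doubling $k$, a global or $(s,t)$ minimum cut of value $\lambda$ is found with $\Ot((\lambda+1)^4n)$ queries.

\paragraph{Lower Bounds.}
An additive query $\ADD(S)$ returns the weight of the hyperedges inside $S$. With such queries, $O(mn)$ suffice to learn a hypergraph~\cite{CH15}. Our last result shows that $\CUT$-queries are weaker in two ways.

\begin{rslt}\label{rslt:lb}
(i) Any algorithm that learns every weighted hypergraph up to equivalence makes $\Omega(m^{1.08})$ $\CUT$-queries on some hypergraphs with $n=O(\log m)$. (ii) Evaluating one $\ADD$-query on an unweighted hypergraph can require $\Omega(2^{n/2})$ queries, even given an $\EDGE$ oracle that tests whether a set is a hyperedge. Both bounds hold for randomized algorithms.
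\end{rslt}

\noindent
Part (ii) was suspected in~\cite{CL26}. We do not determine the right exponent of $m$, which lies between $1.08$ and $2$, nor the right exponent of $k$. Our results also do not settle the query complexity of submodular function minimization, which is the original motivation for the model.

\subsection{Related Works}

The closest work is~\cite{CL26}. We take from it the use of the M\"obius transform of the cut function, the subtraction of known hyperedges from the oracle, and a pair of equivalent odd hypergraphs. Chen, Khanna and Nagda~\cite{CKN21} showed that $\CUT$-queries alone do not suffice to produce a sparsifier made of true hyperedges. Aksoy, Friedman, Veldt and Young~\cite{AFVY26} study densest subhypergraphs in query models.

The idea of splitting off one element at a time, keeping only the branches of positive weight, is used by Chakrabarty and Huang~\cite{CH15} to reconstruct coverage functions. There the representation is unique. A hypergraph cut function can also be treated as a function with at most $2^rm$ Fourier coefficients~\cite{SK12,KSDK14}, which again costs an exponential in the rank. Sparsity alone does not give polynomial bounds: interpolating a Boolean polynomial with $m$ monomials from its values can take a quasi-polynomial number of queries~\cite{RB91}. Our arguments depend on the weights being non-negative.

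Sparse certificates are due to Nagamochi and Ibaraki~\cite{NI92} and were extended to hypergraphs in~\cite{GMT15,CX18}. The nested partitions in Section~\ref{sec:cert} are an incremental form of their forest decompositions. The minimum cut of any symmetric submodular function can be found with $\Ot(n^2)$ queries by a randomized algorithm~\cite{CQ21,Jiang22}, and with $O(n^3)$ by a deterministic one~\cite{Que98}. See~\cite{EN26,FW26} for recent work on submodular minimization.

\section{Algorithm for Learning a Hypergraph up to Equivalence}\label{sec:learn}

A hypergraph $H=(V,\cE,w)$ has distinct hyperedges of size at least two, with positive weights. Parallel copies are merged by adding their weights, and $w(e)=0$ for $e\notin\cE$. We say that $S$ \textbf{splits} a set if it contains some but not all of it. Writing $[\cdot]$ for an indicator, put
\[
\chi_e(S):=1-[e\subseteq S]-[e\cap S=\emptyset],\qquad \CUT_H(S)=\sum_e w(e)\chi_e(S).
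\]
We write $H\equiv H'$ if $\CUT_H=\CUT_{H'}$. Let $\Eq(H)$ be the set of weight vectors of all $H'\equiv H$. It is a polytope. The \textbf{closure} $\cl(H)$ is the family of sets that are a hyperedge of at least one $H'\equiv H$.

Given a partition $\cP$ of $V$, the \textbf{contraction} $H/\cP$ replaces each hyperedge by the set of parts that it meets. Singletons are dropped and equal images are merged. A query to $H/\cP$ costs one query to $H$, and $H\equiv H'$ implies $H/\cP\equiv H'/\cP$.

Logarithms are to base two, and $n,m,D,k$ are read as at least two inside $O(\cdot)$. Query bounds hold for real weights. For running times we take the weights to be rational and allow a polynomial dependence on their bit length.

\begin{theorem}\label{thm:learn}
Algorithm~\ref{alg:learn} is deterministic, runs in time polynomial in $n$ and $m$, and makes $O(nm^2\log^3m)$ $\CUT$-queries. It returns $\cl(H)$ and a linear system, with one variable for each member of $\cl(H)$, whose non-negative solutions are exactly $\Eq(H)$.
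\end{theorem}

\noindent
We first show that the closure is small. Next we show that equivalent hypergraphs can differ only on small hyperedges. The algorithm then maintains the closure while it undoes a sequence of contractions.

\subsection{Tools: M\"obius Transform and Two-Colorings}

For $U\subseteq V$ and $S\subseteq V\setminus U$, define
\[
L_U(S):=\sum_{e\supseteq U}w(e)\Big([e\setminus U\subseteq S]+[e\cap S=\emptyset]\Big).
\]
View $S$ as a two-coloring of $V\setminus U$. Then $L_U(S)>0$ exactly when some hyperedge containing $U$ is monochromatic outside $U$. For even $|U|$ this quantity depends only on the cut function. The following is a variant of the M\"obius transform lemma of~\cite{CL26}.

\begin{lemma}\label{lem:mobius}
If $|U|\ge2$ is even, then $L_U(S)=\sum_{A\subseteq U}(-1)^{|A|+1}\CUT(S\cup A)$.
\end{lemma}
\begin{proof}
Consider one hyperedge $e$. If some $u\in U$ is not in $e$, the terms for $A$ and $A\triangle\{u\}$ cancel. Suppose $U\subseteq e$. The constant term of $\chi_e$ cancels. The term $[e\subseteq S\cup A]$ can be non-zero only for $A=U$, and the term $[e\cap(S\cup A)=\emptyset]$ only for $A=\emptyset$. Both sets have even size, so both terms enter with a plus sign.
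\end{proof}

Call a set $U$ of even size at least two \textbf{forced} if $L_U(S)>0$ for every $S\subseteq V\setminus U$. By Lemma~\ref{lem:mobius}, equivalent hypergraphs have the same forced sets. The next proof is Lov\'asz's argument that a hypergraph with no proper two-coloring has two edges meeting in exactly one vertex~\cite[\S13]{Lov79}.

\begin{lemma}\label{lem:forced}
Every forced set is a hyperedge, or equals $(e\cap e')-v$ for some $e,e'\in\cE$ and $v\in e\cap e'$. Hence a hypergraph of rank $r$ has at most $m+rm^2$ forced sets.
\end{lemma}
\begin{proof}
Let $U\notin\cE$ be forced. The sets $e\setminus U$ with $U\subseteq e\in\cE$ are non-empty, so there is an inclusion-maximal $S\subseteq V\setminus U$ containing none of them. Since $L_U(S)>0$, some hyperedge $e\supseteq U$ is disjoint from $S$. Pick $v\in e\setminus U$. By maximality, there is a hyperedge $e'\supseteq U$ with $v\in e'\setminus U\subseteq S+v$. Then $e\cap e'=U+v$.
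\end{proof}

\begin{lemma}[The closure is small]\label{lem:closure}
Let $f\in\cl(H)$. If $|f|$ is even, then $f$ is forced. If $|f|$ is odd, then $f-v$ is forced for every $v\in f$. Consequently, $|\cl(H)|\le4n^2m^2$.
\end{lemma}
\begin{proof}
Let $U$ be $f$ or $f-v$ according to the parity, and evaluate $L_U$ in a hypergraph $H'\equiv H$ that contains $f$. The set $f\setminus U$ has at most one vertex, so it is monochromatic for every $S$. Thus $U$ is forced. Lemma~\ref{lem:forced}, applied to $H$, gives $|\cl(H)|\le(n+1)(m+nm^2)\le 4n^2m^2$.
\end{proof}

We also use the expansion of $\chi_e$ in the parities $\pi_U(S):=(-1)^{|U\cap S|}$:
\begin{equation}\label{eq:fourier}
\chi_e=1-2^{1-|e|}\sum_{U\subseteq e,\ |U|\text{ even}}\pi_U .
\end{equation}
The parities are linearly independent, and $\pi_e$ occurs in $\chi_f$ only if $e\subseteq f$. So the functions $\chi_e$ with $|e|\ge2$ even are linearly independent. Finally, note that
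\begin{equation}\label{eq:cover}
\text{every non-empty even subset of a member of $\cl(H)$ lies inside a hyperedge of $H$,}
\end{equation}
because $L_U(\emptyset)>0$ holds exactly when $U$ lies inside a hyperedge.

\subsection{Large Hyperedges are Identifiable}

\begin{lemma}\label{lem:large}
There is an absolute integer $c\ge2$ such that the following holds with $\tau(m):=c\lceil\log(m+2)\rceil$. If $H$ has at most $m$ hyperedges and $H'\equiv H$, then $H$ and $H'$ give the same weight to every set of size greater than $\tau(m)$.
\end{lemma}
\noindent
No bound on the number of hyperedges of $H'$ is assumed.
\begin{proof}
Let $\delta=w-w'$ be the difference of the weights, and let $f$ be a largest set with $\delta(f)\ne0$. Put $d=|f|$. We may assume $d\ge4$, and we must show $d=O(\log(m+2))$.

For any $U$ with $|U|\ge2$, direct expansion gives
$\sum_{A\subseteq U}(-1)^{|A|+1}\chi_e(A)=(-1)^{|U|}[e=U]+[U\subseteq e]$.
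Since $\sum_e\delta(e)\chi_e=0$, it follows that
\begin{equation}\label{eq:selfdual}
\sum_{e\supseteq U}\delta(e)=(-1)^{|U|+1}\delta(U).
\end{equation}

Contract $V\setminus f$, if it is non-empty, to one vertex in both hypergraphs. By Lemma~\ref{lem:closure}, the two contractions together have at most $M:=4(d+1)^2m^2$ distinct hyperedges. A hyperedge $e$ that meets $f$ survives the contraction, and its image determines $e\cap f$. Therefore the non-empty sets $e\cap f$ with $\delta(e)\ne0$ take at most $M$ values. In particular, $\delta$ is non-zero on at most $M$ subsets of $f$.

Choose $Y\subseteq f$ of size $\lfloor d/2\rfloor$ uniformly at random. It does not contain $f$, and it contains a given set of size $s$ with probability at most $2^{-s}$. By a union bound we can fix $Y$ so that, whenever $\delta(e)\ne0$ and $f\setminus e\subseteq Y$, we have $|f\setminus e|\le\log M$. For $B\subseteq Y$ let
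\[
q(B):=\sum_{e\supseteq f\setminus B}\delta(e)=\sum_e\delta(e)\,[f\setminus e\subseteq B].
\]
This is a multilinear polynomial of degree at most $\log M$ in the indicator vector of $B$. It is non-zero, because $q(\emptyset)=\delta(f)$ by the choice of $f$.

A non-zero multilinear polynomial of degree $t$ is non-zero on at least a $2^{-t}$ fraction of the cube, since it stays non-zero however one fixes the variables outside a monomial of degree $t$. So $q(B)\ne0$ for at least $2^{\lfloor d/2\rfloor}/M$ sets $B$. By~\eqref{eq:selfdual}, each of them has $\delta(f\setminus B)\ne0$. Hence
\[
2^{\lfloor d/2\rfloor}\le M^2=16(d+1)^4m^4,
\]
which gives the required bound on $d$.
\end{proof}

\subsection{Splitting Off One Vertex at a Time}

Suppose that a vertex $z$ is split into two vertices, named $z$ and $v$. For a family $\cC$ of sets on the old vertex set, define
\[
\Split(\cC):=\cC\ \cup\ \{f+v,\ f-z+v\ :\ z\in f\in\cC\}\ \cup\ \{\{z,v\}\}.
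\]
These are the sets of size at least two that become a member of $\cC$, or a singleton, when $z$ and $v$ are contracted again. The number of queries in one step will be the dimension in the next lemma. Lemma~\ref{lem:closure} already bounds it by a polynomial, and the work here is to remove the dependence on $n$.

\begin{lemma}\label{lem:dim}
If $G$ has at most $m$ hyperedges, then the functions $\chi_f$ with $f\in\Split(\cl(G))$ span a space of dimension $O(m^2\log^3m)$.
\end{lemma}
\begin{proof}
Assume $m\ge2$. Let $\tau=\tau(m)$, and let $G_0$ consist of the hyperedges of $G$ of size at most $\tau$. By Lemma~\ref{lem:large}, a member of $\cl(G)$ is either one of the at most $m$ larger hyperedges of $G$, or a member of $\cl(G_0)$. By Lemma~\ref{lem:forced}, $G_0$ has $N\le2\tau m^2$ forced sets.

Let $t=\lceil\log m/\log\tau\rceil$, so that $m\le\tau^t\le\tau m$. Since $\log^2\tau=O(\log m)$, we have $N^{1/t}\le(2\tau)^{1/t}\tau^2=O(\tau^2)$.

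We first count the members of $\cl(G_0)$ of size greater than $t$. By Lemma~\ref{lem:closure}, at most $N$ are even. Consider those of an odd size $s+1>t$, and let $N_s$ be the number of forced sets of size $s$. Write each of these members as an increasing $(s+1)$-tuple. By Lemma~\ref{lem:closure}, each of the $s+1$ projections that forget one coordinate takes at most $N_s$ values. The Loomis--Whitney inequality~\cite{LW49} bounds the $s$-th power of the number of tuples by the product of the sizes of these projections. So there are at most $N_s^{1+1/s}\le N_sN^{1/t}$ tuples. Summing over $s$ gives $O(N\tau^2)=O(m^2\tau^3)$ members. Each contributes at most three sets to $\Split(\cl(G))$.

For the members of size at most $t$ we count parities instead. Let $\mathcal U$ be the family of their even subsets. By~\eqref{eq:cover} applied to $G_0$, we have $|\mathcal U|\le1+m\tau^t=O(m^2\tau)$. Let $f'$ arise by splitting such a member, and let $U\subseteq f'$ be even. If $v\notin U$ then $U\in\mathcal U$, and otherwise $U\triangle\{z,v\}\in\mathcal U$. By~\eqref{eq:fourier}, all these $\chi_{f'}$ lie in a space of dimension at most $2|\mathcal U|$.
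\end{proof}

\begin{lemma}[Test sets]\label{lem:test}
Given a family $\cF$, let $W$ be the span of $\{\chi_f:f\in\cF\}$. In polynomial time, and with no queries, one can find a family $\cQ$ of $\dim W$ sets such that only the zero function of $W$ vanishes on $\cQ$.
\end{lemma}
\begin{proof}
A product $\chi_f\chi_{f'}$ is a signed sum of nine indicators of subcubes. So for $\varphi=\sum_fa_f\chi_f$, we can compute the sum of $\varphi(S)^2$ over any subcube in polynomial time. This tests whether $\varphi=0$. If $\varphi\ne0$, we find $S$ with $\varphi(S)\ne0$ by deciding the vertices one at a time while keeping the sum positive.

Start with $\cQ=\emptyset$. Compute a basis of the coefficient vectors $a$ whose function vanishes on $\cQ$. If one of them gives a non-zero function, add to $\cQ$ a set on which that function is non-zero, and repeat. Each addition lowers by one the dimension of the subspace of $W$ that vanishes on $\cQ$.
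\end{proof}

Let $V=\{v_1,\dots,v_n\}$, and let $H_i$ be obtained from $H$ by contracting $\{v_i,\dots,v_n\}$ to a vertex $z$. Then $H_1$ has one vertex, $H_n=H$, and $H_{i+1}$ is obtained by splitting $v_i$ off $z$.

\begin{algorithm}[ht]
\caption{Learning up to Equivalence}\label{alg:learn}
\begin{algorithmic}[1]
\Procedure{Learn}{$V,\CUT$}
\State $\cC\gets\emptyset$
\For{$i=1,\dots,n-1$} \Comment{Invariant: $\cC=\cl(H_i)$}
  \State $\cF\gets\Split(\cC)$, with $v=v_i$
  \State Compute $\cQ$ for $\cF$ by Lemma~\ref{lem:test}, and query $\CUT_{H_{i+1}}(S)$ for all $S\in\cQ$
  \State $P\gets\{y\in\mathbb R_{\ge0}^{\cF}:\ \sum_fy_f\chi_f(S)=\CUT_{H_{i+1}}(S)\text{ for all }S\in\cQ\}$
  \State $\cC\gets\{f\in\cF:\ \max_{y\in P}y_f>0\}$ \Comment{One linear program for each $f$}
\EndFor
\State \Return $\cC$ and the system defining $P$, restricted to the variables in $\cC$
\EndProcedure
\end{algorithmic}
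\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
The invariant holds for $i=1$. Assume it for $i$, and let $G\equiv H_{i+1}$. Contracting $z$ and $v_i$ in $G$ gives a hypergraph equivalent to $H_i$. As the weights are non-negative, nothing cancels, so each hyperedge of $G$ becomes a singleton or a member of $\cl(H_i)$. Thus $\cl(H_{i+1})\subseteq\cF$ and $\Eq(H_{i+1})\subseteq P$.

Conversely, let $y\in P$. The function $\sum_fy_f\chi_f-\CUT_{H_{i+1}}$ lies in the span of $\{\chi_f:f\in\cF\}$ and vanishes on $\cQ$, so it is zero. Hence $P=\Eq(H_{i+1})$, and the invariant is maintained.

Every $H_i$ has at most $m$ hyperedges. Lemma~\ref{lem:dim} therefore bounds the number of queries in each iteration, and Lemma~\ref{lem:closure} shows that all the linear programs have polynomial size.
\end{proof}

The following corollary completes the proof of Result~\ref{rslt:learn}.

\begin{corollary}\label{cor:exact}
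The output of \textsc{Learn} yields, in polynomial time: (i) all hyperedges of size greater than $\tau(m)$, with their weights; (ii) $H$ itself, if all its hyperedges are even; (iii) $H$ itself, after $O(n^2m^2)$ $\EDGE$-queries, if $H$ is unweighted.
\end{corollary}
\begin{proof}
Call a set \textbf{pinned} if its coordinate is a positive constant on $\Eq(H)$. This is tested by linear programming. A pinned set is a true hyperedge of known weight, and by Lemma~\ref{lem:large} all hyperedges of size greater than $\tau(m)$ are pinned. This proves (i). For (ii), the even $\chi_e$ are linearly independent, so only one point of $\Eq(H)$ is supported on even sets. For (iii), test every member of $\cl(H)$.
\end{proof}

\section{Local Learning \& Sparse Connectivity Certificates}\label{sec:local}

In this section we apply \textsc{Learn} only to the hyperedges through one pair of vertices. The large ones among them are identified and can be subtracted from the oracle, so each is paid for once. The small ones cannot be subtracted, but each of them contains few pairs.

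\begin{theorem}\label{thm:codeg}
For a hypergraph of size $p$ and codegree $D$, the output of Theorem~\ref{thm:learn} can be computed deterministically in polynomial time with $O\big(n+p\,(D^2+\log n)\log^5D\big)$ $\CUT$-queries. The algorithm need not know $p$ or $D$.
\end{theorem}

\begin{theorem}\label{thm:cert}
Let $k\ge1$ be an integer, and let all weights of $H$ be at least $1$. A cut-equivalent $k$-certificate of size $k^{O(1)}n$ can be computed deterministically, in time polynomial in $n$ and $k$, with $O\big(nk^2(k^2+\log n)\log^7k\big)$ $\CUT$-queries.
\end{theorem}

\subsection{Subroutines}

For disjoint sets $A$ and $B$, let
\[
I(A,B):=\CUT(A)+\CUT(B)-\CUT(A\cup B).
\]
A hyperedge $e$ that meets both sets contributes $w(e)$ or $2w(e)$, and any other hyperedge contributes zero. If $I(A,B)>0$, then repeatedly halving $B$ finds, in $O(\log n)$ queries, a vertex of $B$ that shares a hyperedge with $A$. We call this a \textbf{neighbor search}.

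The \textbf{link} of a pair $\{u,v\}$ is the hypergraph on $V\setminus\{u,v\}$ that has a hyperedge $e\setminus\{u,v\}$, of weight $w(e)$, for each hyperedge $e\supseteq\{u,v\}$ with $|e|\ge4$. Its cut function is
\begin{equation}\label{eq:link}
S\mapsto L_{\{u,v\}}(\emptyset)-L_{\{u,v\}}(S),
\end{equation}
since hyperedges of size two or three add a constant to $L_{\{u,v\}}$. By Lemma~\ref{lem:mobius}, a query to the link costs $O(1)$ queries to $H$, and equivalent hypergraphs have equivalent links.

\begin{lemma}[Spec of \textsc{Pair}$(u,v)$]\label{lem:pair}
Suppose that at most $D$ hyperedges contain $\{u,v\}$, and that the link has $s$ non-isolated vertices. Without knowing $D$ or $s$, one can compute in polynomial time
\begin{enumerate}
\item a representation of $L_{\{u,v\}}$ that can be evaluated with no further queries, and
\item a list of true hyperedges containing $\{u,v\}$, with their weights, which includes all those of size greater than $\tau(D)+2$.
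\end{enumerate}
The number of queries is $O\big((s+1)(\log n+D^2\log^3D)\big)$.
\end{lemma}
\begin{proof}
We first find the set $Z$ of non-isolated vertices of the link. Start with $Z=\emptyset$ and label the vertices by distinct strings of $\lceil\log n\rceil$ bits. Each bit position gives two ordered bipartitions $(A,B)$. For each of them, run neighbor searches in the link from $A$ into $B\setminus Z$, adding each vertex found to $Z$, until $I(A,B\setminus Z)=0$. A non-isolated vertex differs from one of its neighbors in some bit, so it is found. This takes $O((s+1)\log n)$ queries.

Now run \textsc{Learn} on the link restricted to $Z$, and query $L_{\{u,v\}}(\emptyset)$. The first item follows from~\eqref{eq:link}. For the second, take the pinned sets of the link and add $u$ and $v$ to each.
\end{proof}

\subsection{Hypergraphs of Small Codegree}

\begin{proof}[Proof of Theorem~\ref{thm:codeg}]
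We maintain a residual hypergraph $R$, which is $H$ without the hyperedges listed so far. These are known with their weights, so we can simulate queries to $R$.

Take the vertices $u$ in turn. As long as $u$ shares a hyperedge of $R$ with some $v$ such that $\{u,v\}$ is unprocessed, find such a $v$ by a neighbor search. Process the pair by running \textsc{Pair}$(u,v)$ on $R$ and deleting the listed hyperedges from $R$.

At the end we know the function $L_{\{u,v\}}$ of $H$ for every pair. For a processed pair it is the function returned by \textsc{Pair}, plus the contribution of the hyperedges deleted before that call. For any other pair, all hyperedges containing it have been deleted and are known. We also query the $n$ singletons. Lemma~\ref{lem:mobius} reads
\[
\CUT(S+v+u)-\CUT(S+v)=\CUT(S+u)-\CUT(S)-L_{\{u,v\}}(S).
\]
Telescoping this identity gives every marginal value of $\CUT$, and telescoping the marginals gives every value. We can therefore run \textsc{Learn} on $H$ with no further queries.

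To count queries, let $\rho=\tau(D)+2$. In each call, at least one hyperedge of $R$ contains $\{u,v\}$, so $s+1$ is at most the total size of these hyperedges. A hyperedge of size greater than $\rho$ takes part in only one call, since that call deletes it. Any other hyperedge takes part in at most $\rho^2$ calls. The sum of $s+1$ over all calls is thus at most $\rho^2p$. The bound now follows from Lemma~\ref{lem:pair}, after adding one neighbor search for each call and $O(1)$ queries for each vertex.
\end{proof}

\subsection{Certificates for Arbitrary Hypergraphs}\label{sec:cert}

Call $S\subseteq V$ \textbf{light} if $\CUT_H(S)<k$. We will contract only sets of vertices that no light set splits. We do so until what remains has codegree $O(k)$ and near-linear size, and then apply Theorem~\ref{thm:codeg}. Set
\[
\rho:=\tau(2k)+2=O(\log k),\qquad K:=k\rho^2 .
\]

\paragraph{Nested partitions.}
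We maintain partitions $\cP_0,\cP_1,\dots,\cP_K$ of $V$, each refining the previous one. We always have $\cP_0=\{V\}$, and the others start as the partition into singletons. The parts of $\cP_K$ are the \textbf{supervertices}. There are two operations.
\begin{itemize}
\item \textsc{Insert}$(a)$, for $a\subseteq V$: for $j=K$ down to $1$, and within each part of $\cP_{j-1}$, merge all parts of $\cP_j$ that meet $a$.
\item \textsc{Glue}$(X,Y)$, for supervertices $X$ and $Y$: in each $\cP_j$, merge the parts containing $X$ and $Y$.
\end{itemize}
Both keep the partitions nested. The potential $\Phi:=\sum_{j=1}^K|\cP_j|$ starts at $Kn$, and \textsc{Glue} lowers it. If $a$ meets $c_j$ parts of $\cP_j$, then \textsc{Insert}$(a)$ lowers $\Phi$ by exactly
\begin{equation}\label{eq:drop}
\sum_{j=1}^K(c_j-c_{j-1})=c_K-1 .
\end{equation}

\paragraph{The residual hypergraph.}
Some hyperedges of $H$ will be \emph{deleted}. Let $R$ be the contraction of the remaining ones by $\cP_K$, and let $I_R$ be the quantity $I$ for $R$. To delete a hyperedge $f$ of $R$ means to delete all remaining hyperedges of $H$ whose image is $f$. We do this only when $f$ and its weight are known. Their images under later contractions are then known too, so we can always simulate queries to $R$. When we insert $f$, we identify it with the union of its supervertices.

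A pair of distinct supervertices $\{X,Y\}$ is \textbf{marked} if \textsc{Pair}$(X',Y')$ has been called earlier, in either order, for some $X'\subseteq X$ and $Y'\subseteq Y$.

\begin{algorithm}[ht]
\caption{Cut-Equivalent $k$-Certificate}\label{alg:cert}
\begin{algorithmic}[1]
\Procedure{Certificate}{$V,\CUT,k$}
\While{some unmarked pair $\{X,Y\}$ has $I_R(X,Y)>0$}\label{line:loop}
  \If{$I_R(X,Y)\ge2k$} \textsc{Glue}$(X,Y)$
  \Else
    \State Run \textsc{Pair}$(X,Y)$ on $R$, and delete the listed hyperedges $f_1,\dots,f_\ell$
    \State \textsc{Insert}$(X\cup Y)$, then \textsc{Insert}$(f_1)$, \dots, \textsc{Insert}$(f_\ell)$
  \EndIf
\EndWhile
\State Glue pairs with $I_R\ge2k$, as in Lemma~\ref{lem:clean}, until $R$ has codegree below $2k$\label{line:clean}
\State Learn $\Eq(R)$ by Theorem~\ref{thm:codeg}, and let $R'$ be a vertex of this polytope\label{line:learn}
\State Choose one representative vertex in each supervertex
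\State $H'\gets R'$ and the images of the deleted hyperedges, placed on the representatives
\State Add to $H'$ each supervertex of size at least two, as a hyperedge of weight $k$
\State \Return $H'$
\EndProcedure
\end{algorithmic}
\end{algorithm}

When \textsc{Pair} is called we have $I_R(X,Y)<2k$. As all weights are at least $1$, fewer than $2k$ hyperedges of $R$ contain $\{X,Y\}$. The call therefore lists all of those that have size greater than $\rho$.

\begin{lemma}\label{lem:safe}
At all times, every light set is a union of supervertices.
\end{lemma}
\begin{proof}
We give each inserted set an \emph{owner} in $\cE$. The owner of $X\cup Y$ is any hyperedge that meets $X$ and $Y$ and was not deleted before the call. The owner of $f_i$ is any of the hyperedges deleted with it.

Each $e\in\cE$ owns at most $\rho^2$ sets. It owns at most one set $f_i$, since it is then deleted. Consider the first call in which it owns a set $X\cup Y$. If $e$ meets more than $\rho$ supervertices at that time, it is deleted in this call. Otherwise, each set $X\cup Y$ that it owns from then on is witnessed by two of these at most $\rho$ supervertices, one inside $X$ and one inside $Y$. No two are used together twice, because \textsc{Pair} is called only on unmarked pairs. So $e$ owns at most $\binom\rho2+1\le\rho^2$ sets.

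Fix a light set $S$. We prove by induction over the operations that
\begin{enumerate}
\item[(a)] if $S$ splits a part of $\cP_j$, then it splits at least $j$ inserted sets, counted with multiplicity;
\item[(b)] $S$ splits fewer than $K$ inserted sets.
\end{enumerate}
Together these say that $S$ splits no supervertex. Statement (a) is trivial for $j=0$.

For (b), each inserted set is a union of supervertices from the time of its call to \textsc{Pair}, and its owner meets all of them. By induction $S$ splits none of those supervertices. So if $S$ splits the inserted set, it splits the owner. Since $S$ splits fewer than $k$ hyperedges, it splits fewer than $k\rho^2=K$ inserted sets.

For (a), consider \textsc{Insert}$(a)$, and suppose that $S$ splits a new part of $\cP_j$ but no old one. Then $S$ separates two old parts that were merged. Both meet $a$, so $S$ splits $a$. Both lie in one old part of $\cP_{j-1}$, so $S$ also splits at least $j-1$ earlier sets.

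Now consider \textsc{Glue}$(X,Y)$. As $I_R(X,Y)\ge2k$, the hyperedges meeting both $X$ and $Y$ weigh at least $k$. The light set $S$ splits neither $X$ nor $Y$, so it has both on the same side. Hence it splits a merged part only if it splits one of the two old parts.
\end{proof}

\begin{lemma}\label{lem:loop}
The loop in Line~\ref{line:loop} has at most $Kn$ iterations and makes $O\big(k^2\rho^3n\,(\log n+k^2\rho^3)\big)$ queries.
\end{lemma}
\begin{proof}
Each iteration lowers $\Phi$, either by \textsc{Glue} or by \textsc{Insert}$(X\cup Y)$. This bounds the number of iterations.

To find the pairs, call each supervertex \emph{active} when it is created. Take an active $X$, and let $B$ be the set of supervertices that form an unmarked pair with it. If $I_R(X,B)>0$, a neighbor search gives $Y$. Otherwise make $X$ inactive. It never again has an unmarked neighbor, because $R$ changes only by deletions and contractions, and marks are inherited under merging. Fewer than $2n$ supervertices are ever created, so finding all the pairs takes $O(Kn\log n)$ queries.

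It remains to bound the numbers $s$ in Lemma~\ref{lem:pair}. Fix a call, and let $s_0$ be the number of supervertices in $f_1\cup\dots\cup f_\ell$. Fewer than $2k$ hyperedges through $\{X,Y\}$ are unlisted, and each has size at most $\rho$. So $s\le s_0+2k\rho$.

Suppose that these $s_0$ supervertices lie in $s_1$ supervertices at the end of the iteration. Looking at $\cP_K$ alone, $\Phi$ has dropped by at least $s_0-s_1$. On the other hand, all $f_i$ contain $X$, and each met at least as many supervertices when it was inserted as it does at the end. By~\eqref{eq:drop}, $\Phi$ has dropped by at least $s_1-1$. Averaging the two bounds, the drop is at least $(s_0-1)/2$.

Thus $s_0$ sums to $O(Kn)$ over all calls, and $s+1$ sums to $O(k\rho Kn)=O(k^2\rho^3n)$. Now apply Lemma~\ref{lem:pair}.
\end{proof}

\begin{lemma}\label{lem:clean}
Line~\ref{line:clean} can be carried out with $O(Kn)$ queries. Afterwards $R$ has size $O(kKn)$.
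\end{lemma}
\begin{proof}
When the loop ends, every pair contained in a hyperedge of $R$ is marked, and there are at most $Kn$ marked pairs. Both facts persist under gluing.

Initially call every marked pair \emph{untested}. Take an untested pair and evaluate $I_R$ on it. If the value is at least $2k$, glue the pair. Otherwise call it \emph{tested}; fewer than $2k$ undeleted hyperedges meet both its members.

Suppose that $X_1$ and $X_2$ are glued, and let $Y$ be another supervertex. If $Y$ was marked with only one of them, then the new pair is met by the same undeleted hyperedges as the old marked pair, and it inherits that pair's status. If $Y$ was marked with both, the new pair is untested, and the number of marked pairs drops. So there are $O(Kn)$ tests in all.

At the end all marked pairs are tested, and the codegree is below $2k$. The size of $R$ is at most $2\sum_{f}\binom{|f|}{2}\le2\cdot2k\cdot Kn$.
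\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
If $S$ is a union of supervertices, then $\CUT_{H'}(S)=\CUT_H(S)$ by construction. Otherwise $\CUT_{H'}(S)\ge k$ because $S$ splits a hyperedge of weight $k$, and $\CUT_H(S)\ge k$ by Lemma~\ref{lem:safe}. So $H'$ is a certificate.

By Theorem~\ref{thm:codeg} and Lemma~\ref{lem:clean}, Line~\ref{line:learn} makes $O\big(k^2\rho^2n\,(k^2+\log n)\rho^5\big)$ queries. This dominates the bounds of Lemmas~\ref{lem:loop} and~\ref{lem:clean}. Every hypergraph that we learn has polynomially many hyperedges in $n$ and $k$, which gives the running time.

Finally we bound the size of $H'$. The supervertices contribute at most $n$. By~\eqref{eq:drop}, the images of the deleted hyperedges contribute at most $2Kn$. Applying Lemma~\ref{lem:large} to each link shows that $R'$ and $R$ have the same hyperedges of size greater than $\rho$, with the same weights. The remaining parts of $R'$ and $R$ are therefore equivalent. Since $R'$ is a vertex of $\Eq(R)$, the functions $\chi_f$ of its hyperedges are linearly independent. By~\eqref{eq:fourier} and~\eqref{eq:cover}, those with $|f|\le\rho$ lie in a space of dimension $O(2^\rho kKn)$. As $2^\rho=k^{O(1)}$, the total size is $k^{O(1)}n$.
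\end{proof}

\appendix
\section{Lower Bounds}\label{sec:lb}

We prove the two parts of Result~\ref{rslt:lb}. The first concerns algorithms that, like ours, must be correct on every weighted hypergraph and are given no bound on $m$. We exhibit a hypergraph with few hyperedges whose cut function can be perturbed in every direction.

Let $d=3b$ with $b\ge2$. Let $B_d$ be the unweighted hypergraph on $d$ vertices whose hyperedges are all sets $e$ with $2\le|e|\le b$ or $|e|\ge2b$. The binary entropy of $1/3$ is below $0.919$, so $B_d$ has at most $2^{0.919d+1}$ hyperedges. Let $W_d$ be the space of set functions $\varphi$ on these vertices that are invariant under complementation and have $\varphi(\emptyset)=0$. Its dimension is $2^{d-1}-1$.

\begin{lemma}\label{lem:interior}
For every $\varphi\in W_d$ there is an $\varepsilon>0$ such that $\CUT_{B_d}+\varepsilon\varphi$ is the cut function of a weighted hypergraph.
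\end{lemma}
\begin{proof}
The $2^{d-1}-1$ functions $\chi_e$ with $|e|\ge2$ even are linearly independent. So the cone of cut functions has full dimension in $W_d$, and we must show that $\CUT_{B_d}$ lies in its interior.

Otherwise there is a linear functional $\mu$ on $W_d$ that is non-negative on every $\chi_e$, positive on some $\chi_e$, and zero on $\chi_e$ for every hyperedge $e$ of $B_d$. Averaging over permutations of the vertices preserves these properties. We may thus write
\[
\mu(\varphi)=\sum_{s=0}^d\mu_s\,\mathbb E_{|S|=s}\,\varphi(S),\qquad \mu_s=\mu_{d-s}.
\]
The value $\mu_0=\mu_d$ does not affect $\mu$, and we choose it so that $\sum_s\mu_s=0$. For $|e|=j\ge1$ we then have
\[
\mu(\chi_e)=-2M_j\Big/\binom dj,\qquad\text{where }M_j:=\sum_s\mu_s\binom sj .
\]
Hence $M_j=0$ for $2\le j\le b$ and for $j\ge2b$. Also $M_0=0$ by our choice, and $M_1=0$ because $\chi_e=0$ for a singleton $e$.

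Taking $j=d,d-1,\dots,2b$ in turn shows that $\mu_s=0$ for $s\ge2b$. By symmetry, $\mu_s=0$ for $s\le b$. The remaining $b-1$ values $\mu_s$ annihilate every polynomial in $s$ of degree at most $b$, so they vanish too. This contradicts $\mu\ne0$.
\end{proof}

\begin{theorem}\label{thm:lb}
An algorithm that learns the cut function of every weighted hypergraph with probability at least $2/3$ makes $\Omega(2^d)=\Omega(m^{1.08})$ queries in expectation on $B_d$. A deterministic one makes $\Omega(t2^d)=\Omega(pD^{0.08})$ queries on the union of $t$ disjoint copies of $B_d$.
\end{theorem}
\begin{proof}
For each of the $2^{d-1}-1$ non-trivial cuts, Lemma~\ref{lem:interior} gives a hypergraph whose cut function differs from that of $B_d$ on that cut alone. To succeed on both inputs, the algorithm must query this cut with probability at least $1/3$ when run on $B_d$. Summing over the cuts proves the first claim.

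Let $V_1,\dots,V_t$ be the vertex sets of the copies. The functions $S\mapsto\sum_i\varphi_i(S\cap V_i)$ with $\varphi_i\in W_d$ form a space of dimension $t(2^{d-1}-1)$. If there are fewer queries than this, some non-zero function of the space vanishes on all of them. By Lemma~\ref{lem:interior}, adding a small multiple of it gives a different cut function with the same answers. The second claim follows, since $p\le td\,2^{0.919d+1}$ and $D\le2^{0.919d+1}$.
\end{proof}

\begin{theorem}\label{thm:add}
For even $n$ there is a set $S$ such that computing $\ADD(S)$ on unweighted $n$-vertex hypergraphs, with probability at least $2/3$, takes $\Omega(2^{n/2})$ $\EDGE$-queries. This holds even if $\CUT$-queries are free.
\end{theorem}
\begin{proof}
Take vertices $v_i$ and $\bar v_i$ for $1\le i\le n/2$, and let $S=\{v_1,\dots,v_{n/2}\}$. Let $J$ be an index set of odd size at least three. Consider the sets that pick one of $v_i,\bar v_i$ for each $i\in J$ and contain nothing else. Let $G_J^0$ and $G_J^1$ consist of those with an even and an odd number of barred vertices, respectively.

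These two hypergraphs are equivalent~\cite[Appendix A]{CL26}. Indeed, they have equally many hyperedges. The number inside a set with indicator vector $x$ differs between them by $\prod_{i\in J}(x_{v_i}-x_{\bar v_i})$, and this product changes sign when the set is complemented.

Choose a bit $\sigma_J$ for each $J$, and let $H_\sigma=\bigcup_JG_J^{\sigma_J}$. Different index sets give different hyperedges, so $H_\sigma$ is unweighted, and its cut function does not depend on $\sigma$. An $\EDGE$-query reads at most one bit of $\sigma$. On the other hand, $\ADD(S)$ is the number of $J$ with $\sigma_J=0$. It therefore determines the OR of $2^{n/2-1}-n/2$ bits, and computing an OR with bounded error requires reading a constant fraction of the bits.
\end{proof}

\noindent
The hypergraphs $H_\sigma$ have exponentially many hyperedges. By Corollary~\ref{cor:exact}(iii), this is necessary for any exponential lower bound.

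\end{document}
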